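\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\e}{\epsilon}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mD}{\mathbb{D}}
\newcommand{\mF}{\mathbb{F}}
\newcommand{\mW}{\mathbb{W}}
\allowdisplaybreaks

\title[LDP and MDP for McKean--Vlasov SDEs by change of measure]{Large and moderate deviation principles for McKean--Vlasov SDEs with jumps: a short proof by change of measure}
\author{Claude}
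\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give one short proof of the large and the moderate deviation principles of Liu, Song, Zhai and Zhang for McKean--Vlasov stochastic differential equations driven by a Brownian motion and a Poisson random measure. For the upper bound we condition on the rare event, obtain a control from Girsanov's theorem, and pass to the limit along a sequence of individual sample paths. The same limit argument, applied to a deterministic tilt, gives the lower bound. Neither a variational representation for functionals of the noise nor a solution map is needed. Both principles are obtained in the uniform topology and without uniqueness hypotheses. For moderate deviations, the drift need only be differentiable along the deterministic limit.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short proof of the large deviation principle (LDP) and the moderate deviation principle (MDP), as $\e\downarrow0$, for the McKean--Vlasov stochastic differential equation (MVSDE) in $\mR^d$
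\begin{align}\label{sde}
X^\e(t)=h&+\int_0^tb_\e(s,X^\e(s),\mu^\e_s)\,\dif s
+\sqrt\e\int_0^t\sigma_\e(s,X^\e(s),\mu^\e_s)\,\dif W(s)\nonumber\\
&+\e\int_0^t\!\!\int_ZG_\e(s,X^\e(s-),\mu^\e_s,z)\,\widetilde N^{\e^{-1}}(\dif s,\dif z),\qquad t\in[0,T].
\end{align}
Here $\mu^\e_s$ denotes the law of $X^\e(s)$. The noise consists of a Brownian motion $W$ and a compensated Poisson random measure $\widetilde N^{\e^{-1}}$ of intensity $\e^{-1}\dif s\,\nu(\dif z)$.

Equations of this kind go back to Kac and McKean and arise as mean-field limits of particle systems; see \cite{Sz}, and \cite{JMW} for L\'evy noise. For Brownian noise, the LDP was proved by Herrmann, Imkeller and Peithmann \cite{HIP} and by dos Reis, Salkeld and Tugaut \cite{RST}, and an MDP by Suo and Yuan \cite{SY}. These papers use exponential equivalence to compare $X^\e$ with the solution of a classical SDE.

Liu, Song, Zhai and Zhang \cite{LSZZ} proved both principles for \eqref{sde}, allowing a one-sided Lipschitz drift of polynomial growth and coefficients that are only measurable in time. They showed that the law in the skeleton equation must be frozen at $\delta_{X^0(t)}$, where $X^0$ is the noiseless solution. Their main results, Theorems 5.5 and 5.10 of \cite{LSZZ}, are contained in Theorems \ref{thm:ldp} and \ref{thm:mdp} below.

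The proof in \cite{LSZZ} follows the weak convergence method, which is also used in recent work on multivalued MVSDEs \cite{CGLZ} and on fluid equations with jumps \cite{GS}. It rests on the variational representation for functionals of the noise \cite{BDM} and on the criteria derived from it \cite{BDM,BDG,MSZ}. To apply them, one writes $X^\e$ as a measurable function of the noise and identifies the equation obtained when controlled noise is inserted into this function. The criteria are then checked separately in the two regimes, with estimates on controls taken from \cite{BCD} and \cite{BDG}.

We leave the process $X^\e$ unchanged and change the probability measure. The idea can be seen on the equation of \cite[Example 1.1]{LSZZ}.

\begin{example}
Let $X^\e(t)=h+\int_0^t\mE X^\e(s)\,\dif s+\sqrt\e W(t)=he^t+\sqrt\e W(t)$. Suppose that $A$ is a closed set of paths with $P(X^\e\in A)\ge e^{-m'/\e}$ for arbitrarily small $\e$, and let $m>m'$. The measure $Q=P(\,\cdot\mid X^\e\in A)$ has relative entropy at most $m'/\e$. By Girsanov's theorem and Lemma \ref{lem:entropy} below,
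$$
X^\e(t)=he^t+\int_0^t\phi(s)\,\dif s+\sqrt\e\,\overline W(t),\qquad \mE_Q\,\frac12\int_0^T|\phi(s)|^2\dif s\le m',
$$
where $\overline W$ is a Brownian motion under $Q$. The energy of $\phi$ is at most $m$ with $Q$-probability at least $1-m'/m$, and $\sqrt\e\,\overline W$ is small with $Q$-probability close to one. Some sample point has both properties. Thus $A$ comes arbitrarily close to the compact set of controlled paths of energy at most $m$, and therefore meets it. This is the LDP upper bound.
\end{example}

Two observations keep the general case short. First, we only show that the sample paths \emph{almost solve} the skeleton equation. This takes Doob's inequality, and the remaining convergence argument is deterministic. Second, the jump costs of the two regimes belong to one family $\ell_a$, $0\le a\le1$, which obeys a Young inequality uniformly in $a$. Hence every estimate is proved once and serves both theorems. Beyond basic stochastic calculus, the only probabilistic input is the textbook form of Girsanov's theorem. No result of large deviation theory is quoted.

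The general principles that we use are known. Conditioning on a rare event and using the entropy inequality are standard devices of the relative entropy approach to large deviations; see Dupuis and Ellis \cite{DE} and especially Mariani \cite{Ma}, whose framework was applied to diffusions by Fathi \cite{Fa}. The bound of the Girsanov drift by the entropy goes back to F\"ollmer \cite{Fo}, and our proof of Lemma \ref{lem:entropy} uses the duality method of L\'eonard \cite{Le}. The division into a deterministic and a stochastic claim is modelled on \cite{MSZ,LSZZ}, and Young's inequality is also behind the estimates of \cite{BCD,BDG}. Lemma \ref{lem:law} is a fixed-time version of \cite[Lemma 5.7]{LSZZ}, which we prove again. Our contribution is the resulting joint proof of the two theorems.

Section \ref{sec:frame} introduces the noise, the costs and the change of measure. Section \ref{sec:sde} lists the assumptions and rewrites \eqref{sde} under a new measure. In Section \ref{sec:main} we state the two theorems and reduce them to two claims, which are verified in Section \ref{sec:verify}.

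\section{Framework}\label{sec:frame}

Fix $T>0$. Let $\mD$ be the space of c\`adl\`ag paths $[0,T]\to\mR^d$, with the norm $\|y\|_\infty=\sup_t|y(t)|$ and the $\sigma$-field generated by the evaluation maps. This is the Borel $\sigma$-field of the Skorokhod topology. Matrices carry the Hilbert--Schmidt norm $\|\cdot\|$. We write $\mathcal P_2$ for the probability measures on $\mR^d$ with finite second moment, and $\mW_2$ for the quadratic Wasserstein distance.

Let $\nu$ be a $\sigma$-finite measure on a Polish space $Z$, and put $\nu_T=\dif t\otimes\nu$ on $[0,T]\times Z$. By $\sigma$-finiteness we can fix a function $L_0:Z\to(0,1]$ in $L^2(\nu)$. The sets $Z_k=\{L_0\ge1/k\}$ have finite measure and increase to $Z$.

The space $(\Omega,\mathcal F_T,\mF,P)$ satisfies the usual conditions. It carries a $d$-dimensional $\mF$-Brownian motion $W$ and, for each $\e$, an $\mF$-Poisson random measure $N=N^{\e^{-1}}$ with intensity $\e^{-1}\nu_T$, independent of $W$. We set $\widetilde N=N-\e^{-1}\nu_T$. The symbol $\mE$ without a subscript refers to $P$.

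Let $\ell(x)=x\log x-x+1$ for $x\ge0$, with $\ell(0)=1$, and let $\ell(x)=\infty$ for $x<0$. For $0<a\le1$ define the convex conjugate functions
$$
\ell_a(x)=a^{-2}\ell(1+ax),\qquad \ell_a^*(p)=a^{-2}(e^{ap}-1-ap),
$$
and for $a=0$ take their limits $\ell_0(x)=x^2/2$ and $\ell_0^*(p)=p^2/2$. A \emph{control} is a pair $u=(\phi,v)$ of measurable maps $\phi:[0,T]\to\mR^d$ and $v:[0,T]\times Z\to\mR$. Its cost at scale $a\in[0,1]$ is
$$
J_a(u)=\frac12\int_0^T|\phi|^2\,\dif t+\int\ell_a(v)\,\dif\nu_T.
$$
The exponential series shows that $\ell_a^*(p)\le\ell_1^*(|p|)$. Young's inequality therefore gives
\begin{equation}\label{young}
p|x|\le\ell_a(x)+e^p-1-p,\qquad p\ge0,\ x\in\mR,\ a\in[0,1].
\end{equation}
We also need functions that nearly give equality in Young's inequality. Fix $a$, and let $p_k(x)$ be the maximizer over $[-k,k]$ of the strictly concave function $p\mapsto px-\ell_a^*(p)$. It is continuous in $x$. For any $v$, the bounded functions $g_k=1_{Z_k}\,p_k(v)$ satisfy
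\begin{equation}\label{dual}
0\le g_kv-\ell_a^*(g_k)\uparrow\ell_a(v)\quad\text{pointwise as }k\to\infty.
\end{equation}

For a probability measure $Q\ll P$, let $H(Q|P)=\mE_Q\log(\dif Q/\dif P)$. By Jensen's inequality, every nonnegative or $Q$-integrable random variable $\xi$ satisfies
\begin{equation}\label{entineq}
\mE_Q\xi\le H(Q|P)+\log\mE e^\xi.
\end{equation}
We use Girsanov's theorem in the following form; see \cite[Theorems III.3.11, III.3.17 and III.3.24]{JS}.

\begin{theorem}[Girsanov]\label{thm:girsanov}
\leavevmode
\begin{itemize}
\item[(a)] For every probability measure $Q\ll P$ there are predictable $\theta(t)\in\mR^d$ and $\psi(t,z)\ge0$ with the following properties under $Q$: the integral $\int_0^T|\theta|^2\dif t$ is a.s.\ finite, $\overline W=W-\int_0^\cdot\theta\,\dif t$ is an $\mF$-Brownian motion, and $N$ has compensator $\e^{-1}\psi\,\nu_T$.
\item[(b)] Let $\theta\in L^2([0,T],\mR^d)$ and $\psi\ge0$ be deterministic, with $\psi$ bounded and equal to $1$ outside a set of finite $\nu_T$-measure. Then
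$$
\frac{\dif Q}{\dif P}=\exp\Big(\int_0^T\theta\cdot\dif W-\frac12\int_0^T|\theta|^2\dif t-\frac1\e\int(\psi-1)\,\dif\nu_T\Big)\prod_{\text{atoms }(t,z)\text{ of }N}\psi(t,z)
$$
defines a probability measure for which {\rm(a)} holds with this $\theta$ and $\psi$.
\end{itemize}
\end{theorem}

We write $\overline N=N-\e^{-1}\psi\,\nu_T$. Given $a\in(0,1]$, we set
$$
\hbar=\e/a^2,\qquad \phi=\sqrt\hbar\,\theta,\qquad v=(\psi-1)/a,
$$
and call $u=(\phi,v)$ the \emph{control of $Q$ at scale $a$}.

\begin{lemma}\label{lem:entropy}
We have $\mE_QJ_a(u)\le\hbar H(Q|P)$. Equality holds for the measures of Theorem \ref{thm:girsanov}{\rm(b)}.
\end{lemma}

\begin{proof}
We may assume that $H(Q|P)<\infty$. Let $f_k=\phi1_{\{|\phi|\le k\}}$, and take $g_k$ from \eqref{dual}. Both are bounded and predictable. Put
$$
\xi=\frac1{\sqrt\hbar}\int_0^Tf_k\cdot\dif W-\frac1{2\hbar}\int_0^T|f_k|^2\dif t+\int ag_k\,\dif N-\frac1\e\int(e^{ag_k}-1)\,\dif\nu_T.
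$$
Then $e^\xi$ is the final value of a positive exponential local martingale under $P$, so $\mE e^\xi\le1$. The variable $N([0,T]\times Z_k)$ is Poisson under $P$, hence $Q$-integrable by \eqref{entineq}. Since $\dif W=\dif\overline W+\hbar^{-1/2}\phi\,\dif t$, it follows that $\xi$ is $Q$-integrable. The $Q$-compensator of $N$ is $\e^{-1}(1+av)\nu_T$, so \eqref{entineq} yields
$$
\hbar H(Q|P)\ge\hbar\,\mE_Q\xi=\mE_Q\Big[\frac12\int_0^T|f_k|^2\dif t+\int\big(g_kv-\ell_a^*(g_k)\big)\dif\nu_T\Big].
$$
By monotone convergence, the right side tends to $\mE_QJ_a(u)$. In case (b), taking the $Q$-expectation of the logarithm of the density gives
$H(Q|P)=\frac12\int_0^T|\theta|^2\dif t+\e^{-1}\int\ell(\psi)\,\dif\nu_T=J_a(u)/\hbar$.
\end{proof}

\section{McKean--Vlasov SDEs}\label{sec:sde}

Let $h\in\mR^d$. Let $b_\e,b$ (vector valued) and $\sigma_\e,\sigma$ (matrix valued) be measurable on $[0,T]\times\mR^d\times\mathcal P_2$, and let $G_\e,G$ (vector valued) be measurable on $[0,T]\times\mR^d\times\mathcal P_2\times Z$. We abbreviate the three integrands of \eqref{sde} by $b_\e[s]$, $\sigma_\e[s]$ and $G_\e[s,z]$.

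\begin{definition}
A solution of \eqref{sde} is a c\`adl\`ag adapted process $X^\e$, whose laws $\mu^\e_s$ under $P$ belong to $\mathcal P_2$, such that almost surely
\begin{equation}\label{integrable}
\int_0^T\Big(|b_\e[s]|+\|\sigma_\e[s]\|^2+\int_Z|G_\e[s,z]|^2\nu(\dif z)\Big)\dif s<\infty
\end{equation}
and \eqref{sde} holds.
\end{definition}

The labels of our assumptions are those of \cite[Section 5]{LSZZ}, and a prime marks a weakened version. The inequalities are required for all $t,x,x',\mu,\mu',z$.

\begin{itemize}
\item[(A0$'$)] For each $\e$, equation \eqref{sde} has a solution. We fix any one and call it $X^\e$.
\item[(A1)] The function $|b(t,0,\delta_0)|+\|\sigma(t,0,\delta_0)\|^2$ is integrable on $[0,T]$, and for some $L>0$ and $q\ge1$,
\begin{align*}
\langle x-x',b(t,x,\mu)-b(t,x',\mu)\rangle&\le L|x-x'|^2,\\
|b(t,x,\mu)-b(t,x',\mu)|&\le L(1+|x|^{q-1}+|x'|^{q-1})|x-x'|,\\
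|b(t,x,\mu)-b(t,x,\mu')|&\le L\mW_2(\mu,\mu'),\\
\|\sigma(t,x,\mu)-\sigma(t,x',\mu')\|&\le L\big(|x-x'|+\mW_2(\mu,\mu')\big).
\end{align*}
\item[(A3)] We have $|b_\e-b|\le\varrho_{b,\e}$ and $\|\sigma_\e-\sigma\|\le\varrho_{\sigma,\e}$ for constants $\varrho_{b,\e},\varrho_{\sigma,\e}\to0$.
\item[(B1)] There are nonnegative $L_1,L_2,L_3\in L^2(\nu)$ and constants $\varrho_{G,\e}\to0$ such that
\begin{gather*}
|G(t,x,\mu,z)-G(t,x',\mu',z)|\le L_1(z)\big(|x-x'|+\mW_2(\mu,\mu')\big),\\
|G(t,0,\delta_0,z)|\le L_2(z),\qquad |G_\e-G|(t,x,\mu,z)\le\varrho_{G,\e}L_3(z).
\end{gather*}
Moreover, for some $c>0$ we have $\int_Oe^{cL_i^2}\dif\nu<\infty$ whenever $\nu(O)<\infty$, $i=1,2,3$.
\end{itemize}

These four assumptions are in force from now on. We take $\e\le1$ so small that $\varrho_{b,\e},\varrho_{\sigma,\e},\varrho_{G,\e}\le1$. Constants $C$ may change from line to line, but do not depend on $\e$, $a$ or $u$.

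Suppose that a measurable vector field $F$ satisfies, for an integrable function $w\ge0$ and almost every $t$,
\begin{equation}\label{field}
\begin{gathered}
|F(t,0)|\le Cw(t),\qquad \langle y-y',F(t,y)-F(t,y')\rangle\le Cw(t)|y-y'|^2,\\
|F(t,y)-F(t,y')|\le C_Kw(t)|y-y'|\quad\text{whenever }|y|,|y'|\le K.
\end{gathered}
\end{equation}
Then $\dot y=F(t,y)$ has a unique solution on $[0,T]$ for each initial value. Indeed, Picard iteration applies locally, and the bound $\frac{\dif}{\dif t}|y|^2\le Cw(1+|y|^2)$ excludes explosion. In particular, taking $F(t,x)=b(t,x,\delta_x)$, there is a unique continuous path $X^0$ with
$$
X^0(t)=h+\int_0^tb(s,X^0(s),\delta_{X^0(s)})\,\dif s.
$$
We write $\bar b(t,x)=b(t,x,\delta_{X^0(t)})$, and define $\bar\sigma(t,x)$ and $\bar G(t,x,z)$ in the same way.

Set $\Lambda=\max(L_0,L_1,L_2,L_3)>0$ and $\kappa(t)=1+\|\sigma(t,0,\delta_0)\|$. Both are square integrable. Each function $e^{cL_i^2}-1$, $0\le i\le3$, is $\nu$-integrable, because it is at most $CL_i^2$ on $\{L_i\le1\}$ and $\nu(L_i>1)<\infty$. Hence
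$$
\pi=(e^{c\Lambda^2}-1)\,\nu_T
$$
is a finite measure equivalent to $\nu_T$. To a control $u=(\phi,v)$ we attach the weight
$$
w_u(t)=1+\kappa(t)|\phi(t)|+\int_Z\Lambda(z)|v(t,z)|\,\nu(\dif z).
$$
The next lemma contains all the estimates on controls that we need.

\begin{lemma}\label{lem:controls}
For $a\in[0,1]$, $\lambda\ge1$, Borel sets $A\subset[0,T]\times Z$ and $0\le t_1\le t_2\le T$,
\begin{align}
\int_A\Lambda|v|\,\dif\nu_T&\le\lambda^{-1}J_a(u)+C_\lambda\pi(A),\label{c1}\\
\int_{t_1}^{t_2}w_u\,\dif t&\le\lambda^{-1}J_a(u)+C_\lambda\int_{t_1}^{t_2}\kappa^2\,\dif t,\label{c2}\\
\int\Lambda^2|v|\,\dif\nu_T&\le C\big(1+J_a(u)\big).\label{c3}
\end{align}
\end{lemma}

\begin{proof}
For $x\ge0$ we have $e^{\lambda x}-1-\lambda x\le C_\lambda(e^{cx^2}-1)$. So \eqref{young} with $p=\lambda\Lambda$ gives
$\Lambda|v|\le\lambda^{-1}\ell_a(v)+C_\lambda(e^{c\Lambda^2}-1)$, which proves \eqref{c1}. Together with $\kappa|\phi|\le|\phi|^2/(2\lambda)+\lambda\kappa^2/2$ and $\kappa\ge1$, it also proves \eqref{c2}. For \eqref{c3}, take $p=c\Lambda^2$ in \eqref{young}.
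\end{proof}

The fact that $\mu^\e_t$ is the law of $X^\e(t)$ is used only through the following lemma.

\begin{lemma}\label{lem:law}
We have $d_\e:=\sup_{t\le T}\mW_2(\mu^\e_t,\delta_{X^0(t)})\le C(\sqrt\e+\varrho_{b,\e})$.
\end{lemma}

\begin{proof}
Let $D=X^\e-X^0$ and $f(t)=\mE|D(t)|^2=\mW_2^2(\mu^\e_t,\delta_{X^0(t)})$. Define the deterministic functions
\begin{align*}
\beta(s)&=\varrho_{b,\e}+|b(s,X^0(s),\mu^\e_s)-\bar b(s,X^0(s))|,\\
\gamma(s)&=1+\|\sigma(s,X^0(s),\mu^\e_s)\|^2+\int_Z|G(s,X^0(s),\mu^\e_s,z)|^2\nu(\dif z).
\end{align*}
They are integrable. To see this, fix one sample path that satisfies \eqref{integrable}. It is bounded. Hence replacing $(b_\e,\sigma_\e,G_\e)$ by $(b,\sigma,G)$, and the path by $X^0$, changes the three coefficients by bounded amounts (in $L^2(\nu)$ for the third).

By It\^o's formula, $|D(t)|^2$ is the sum of a local martingale and the time integral of
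$$
2\big\langle D(s),b_\e[s]-\bar b(s,X^0(s))\big\rangle+\e\|\sigma_\e[s]\|^2+\e\int_Z|G_\e[s,z]|^2\nu(\dif z).
$$
By (A1), (A3) and (B1), this is at most $C|D|^2+2\beta|D|+C\e\gamma$ for almost every $s$. Since $2|D|\le1+|D|^2$, localization, Gronwall's lemma and Fatou's lemma show that $f$ is bounded. Next, $\beta\le\varrho_{b,\e}+L\sqrt f$ and $\gamma\le C(\kappa^2+f)$. Localization and Fatou's lemma therefore give
$$
f(t)\le\int_0^t\big(Cf+2\beta\sqrt f+C\e\gamma\big)\dif s\le C\int_0^tf\,\dif s+C(\varrho_{b,\e}^2+\e).
$$
Gronwall's lemma completes the proof.
\end{proof}

In particular, the second moments of $\mu^\e_s$ are uniformly bounded, so that
\begin{equation}\label{growth}
\|\sigma_\e[s]\|\le C(1+|X^\e(s)|)\kappa(s),\qquad |G_\e[s,z]|\le C(1+|X^\e(s-)|)\Lambda(z).
\end{equation}
We can now rewrite the equation under a new measure.

\begin{proposition}\label{prop:underQ}
Let $H(Q|P)<\infty$, and let $(\phi,v)$ be the control of $Q$ at scale $a\in(0,1]$. Then, $Q$-almost surely, for all $t$,
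\begin{align*}
X^\e(t)=h&+\int_0^t\Big(b_\e[s]+a\sigma_\e[s]\phi(s)+a\int_ZG_\e[s,z]v(s,z)\,\nu(\dif z)\Big)\dif s\\
&+\sqrt\e\int_0^t\sigma_\e[s]\,\dif\overline W(s)+\e\int_0^t\!\!\int_ZG_\e[s,z]\,\overline N(\dif s,\dif z).
\end{align*}
\end{proposition}

\begin{proof}
Since $Q\ll P$, equation \eqref{sde} holds $Q$-a.s. We substitute
$\sqrt\e\,\dif W=\sqrt\e\,\dif\overline W+a\phi\,\dif s$ and $\e\widetilde N=\e\overline N+av\,\nu_T$.
The first substitution is valid because semimartingale integrals are preserved by an absolutely continuous change of measure. The second is a pathwise identity if $Z$ is replaced by $Z_k$. By Lemma \ref{lem:entropy}, \eqref{c1} and \eqref{c3}, the function $\Lambda|v|+\Lambda^2(1+|v|)$ is $Q$-a.s.\ $\nu_T$-integrable. In view of \eqref{growth}, all three integrals in this identity therefore converge in $Q$-probability, as $k\to\infty$, to the corresponding integrals over $Z$.
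\end{proof}

The measure $\mu^\e_s$ in the coefficients is still the law of $X^\e(s)$ under $P$. This accounts for the frozen law in the skeleton equations of \cite{LSZZ}.

\section{Large and moderate deviation principles}\label{sec:main}

\begin{definition}\label{def:ldp}
A family $\{\xi^\e\}$ of random elements of $\mD$ satisfies the LDP with speed $\hbar=\hbar(\e)\to0$ and good rate function $I:\mD\to[0,\infty]$ if the sets $\{I\le m\}$, $m<\infty$, are compact and
$$
\limsup_{\e\to0}\hbar\log P(\xi^\e\in A)\le-\inf_AI,\qquad
\liminf_{\e\to0}\hbar\log P(\xi^\e\in O)\ge-\inf_OI
$$
for all measurable closed sets $A$ and measurable open sets $O$. The topology is that of $\|\cdot\|_\infty$, and $\inf\emptyset=\infty$.
\end{definition}

The Skorokhod topology is coarser and its open sets are measurable. So Definition \ref{def:ldp} implies the LDP in the Skorokhod topology, with the same good rate function.

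\subsection{Large deviation principle}

\begin{theorem}\label{thm:ldp}
Assume {\rm(A0$'$), (A1), (A3)} and {\rm(B1)}. Then $\{X^\e\}$ satisfies the LDP with speed $\e$ and good rate function
$$
I(g)=\inf\Big\{\frac12\int_0^T|\phi|^2\dif t+\int\ell(\psi)\,\dif\nu_T:\ Y^{\phi,\psi}=g\Big\}.
$$
The infimum runs over pairs $(\phi,\psi)$ of finite cost, and $Y=Y^{\phi,\psi}$ is the unique continuous solution of
$$
Y(t)=h+\int_0^t\Big(\bar b(s,Y(s))+\bar\sigma(s,Y(s))\phi(s)+\int_Z\bar G(s,Y(s),z)(\psi(s,z)-1)\,\nu(\dif z)\Big)\dif s.
$$
\end{theorem}

\subsection{Moderate deviation principle}

Let $a(\e)>0$ satisfy $a(\e)\to0$ and $\e/a^2(\e)\to0$. We add two assumptions.
\begin{itemize}
\item[(B2$'$)] For almost every $t$, the map $\bar b(t,\cdot)$ is differentiable at the point $X^0(t)$. Its Jacobian matrix there is denoted by $b'(t)$.
\item[(B3)] $\varrho_{b,\e}/a(\e)\to0$.
\end{itemize}
The function $b'$ is measurable, and it is bounded by the second inequality in (A1).

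\begin{theorem}\label{thm:mdp}
Assume {\rm(A0$'$), (A1), (A3), (B1), (B2$'$)} and {\rm(B3)}. Then $\{(X^\e-X^0)/a(\e)\}$ satisfies the LDP with speed $\e/a^2(\e)$ and good rate function
$$
I(g)=\inf\Big\{\frac12\int_0^T|\phi|^2\dif t+\frac12\int v^2\,\dif\nu_T:\ V^{\phi,v}=g\Big\}.
$$
The infimum runs over $(\phi,v)\in L^2([0,T],\mR^d)\times L^2(\nu_T)$, and $V=V^{\phi,v}$ is the unique continuous solution of
$$
V(t)=\int_0^t\Big(b'(s)V(s)+\bar\sigma(s,X^0(s))\phi(s)+\int_Z\bar G(s,X^0(s),z)v(s,z)\,\nu(\dif z)\Big)\dif s.
$$
\end{theorem}

\begin{remark}
The speeds and rate functions are those of \cite[Theorems 5.5 and 5.10]{LSZZ}. Those theorems also assume uniqueness for \eqref{sde} and pathwise uniqueness for the equation with frozen law, in conditions (A0) and (A4). Their condition (B2) asks for a derivative of $\bar b(t,\cdot)$ that exists everywhere and is locally Lipschitz, so it implies (B2$'$).
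\end{remark}

\subsection{A common proof}

We treat two cases together:
$$
\alpha=1,\ a\equiv1\quad\text{(Theorem \ref{thm:ldp})},\qquad\qquad \alpha=0,\ a=a(\e)\quad\text{(Theorem \ref{thm:mdp})}.
$$
We may assume $a\le1$. In both cases, by Lemma \ref{lem:law},
\begin{equation}\label{scales}
a\to\alpha,\qquad \hbar=\e/a^2\to0,\qquad (\varrho_{b,\e}+d_\e)/a\to0.
\end{equation}
Put $M^\e=(X^\e-X^0)/a$. Define
$$
B(t,y)=\begin{cases}\bar b(t,X^0(t)+y)-\bar b(t,X^0(t)),&\alpha=1,\\ b'(t)y,&\alpha=0.\end{cases}
$$
For a control $u=(\phi,v)$ that has finite cost at some scale in $[0,1]$, let
$$
F_u(t,y)=B(t,y)+\bar\sigma(t,X^0(t)+\alpha y)\phi(t)+\int_Z\bar G(t,X^0(t)+\alpha y,z)v(t,z)\,\nu(\dif z).
$$
By (A1) and (B1), the field $F_u$ satisfies \eqref{field} with $w=w_u$ and with constants independent of $u$. The weight $w_u$ is integrable by \eqref{c2}. For $y\in\mD$ we define the \emph{residual}
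$$
r[y,u](t)=y(t)-\int_0^tF_u(s,y(s))\,\dif s.
$$
There is exactly one path $y^u$ with zero residual. If $\alpha=1$, then $X^0+y^u=Y^{\phi,1+v}$, and if $\alpha=0$, then $y^u=V^{\phi,v}$. Thus both theorems say that $\{M^\e\}$ satisfies the LDP with speed $\hbar$ and good rate function
$$
I_\alpha(y)=\inf\{J_\alpha(u):\ J_\alpha(u)<\infty,\ y^u=y\}.
$$

Write $u_n\rightharpoonup u$ if $\phi_n\to\phi$ weakly in $L^2([0,T],\mR^d)$ and $\Lambda v_n\to\Lambda v$ weakly in $L^1(\nu_T)$. We use the following two claims, which are proved in Propositions \ref{prop:C1} and \ref{prop:C2}.

\begin{itemize}
\item[(\textbf{C1})] Let $a_n\in[0,1]$ tend to $\alpha$. Suppose that $\limsup_nJ_{a_n}(u_n)\le m<\infty$, and that $y_n\in\mD$ satisfy $\|r[y_n,u_n]\|_\infty\to0$. Then there is a control $u$ with $J_\alpha(u)\le m$ such that, along a subsequence, $u_n\rightharpoonup u$ and $\|y_n-y^u\|_\infty\to0$.
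\item[(\textbf{C2})] Let $\e\to0$ along a sequence. Suppose that $\hbar H(Q_\e|P)$ is bounded, and let $u_\e$ be the control of $Q_\e$ at scale $a$. Then $Q_\e(\|r[M^\e,u_\e]\|_\infty>\delta)\to0$ for every $\delta>0$.
\end{itemize}

\begin{proof}[Proof of Theorems \ref{thm:ldp} and \ref{thm:mdp}]
The level sets of $I_\alpha$ are compact by (C1), applied with $a_n=\alpha$ and $y_n=y^{u_n}$.

\emph{Upper bound.} Let $A$ be closed and measurable, and let
$$
-\limsup_{\e\to0}\hbar\log P(M^\e\in A)<m'<m<\infty.
$$
It suffices to show that $\inf_AI_\alpha\le m$. Along a sequence $\e\to0$, the measures $Q_\e=P(\,\cdot\mid M^\e\in A)$ satisfy
$$
\hbar H(Q_\e|P)=-\hbar\log P(M^\e\in A)\le m'.
$$
By Lemma \ref{lem:entropy} and Markov's inequality,
$$
Q_\e\big(M^\e\in A,\ J_a(u_\e)\le m\big)\ge1-m'/m>0.
$$
By (C2), for every $\delta>0$ this event meets $\{\|r[M^\e,u_\e]\|_\infty\le\delta\}$ once $\e$ is small. So we can choose $\e_n\to0$ and sample points $\omega_n$ such that $y_n=M^{\e_n}(\omega_n)$ and $u_n=u_{\e_n}(\omega_n)$ satisfy
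$$
y_n\in A,\qquad J_{a(\e_n)}(u_n)\le m,\qquad \|r[y_n,u_n]\|_\infty\to0.
$$
By (C1), a subsequence of $(y_n)$ converges to some $y^u$ with $J_\alpha(u)\le m$. Since $A$ is closed, $y^u\in A$, as required.

\emph{Lower bound.} Let $O$ be open and measurable, and let $u=(\phi,v)$ satisfy $J_\alpha(u)<\infty$ and $y^u\in O$. Put
$$
u_\e=(\phi,v_\e),\qquad v_\e=v\,1_{\{L_0\ge\e,\ -1/a\le v\le1/\e\}}.
$$
Theorem \ref{thm:girsanov}(b) applies to $\theta=\phi/\sqrt\hbar$ and $\psi=1+av_\e$, and provides a measure $Q_\e$ with control $u_\e$. For almost every $(t,z)$ we have $v_\e(t,z)=v(t,z)$ once $\e$ is small; note that $v\ge-1$ a.e.\ if $\alpha=1$. Moreover, $\ell_a(v_\e)\le2\ell_\alpha(v)$. This is clear for $\alpha=1$, and follows from $\ell(1+x)\le x^2$, $x\ge-1$, for $\alpha=0$. Dominated convergence, \eqref{c1} and Lemma \ref{lem:entropy} give
$$
u_\e\rightharpoonup u,\qquad \hbar H(Q_\e|P)=J_a(u_\e)\to J_\alpha(u).
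$$

We claim that $Q_\e(M^\e\in O)\to1$. Otherwise (C2) lets us choose, as above, $\e_n\to0$ and sample paths $y_n\notin O$ with $\|r[y_n,u_{\e_n}]\|_\infty\to0$. By (C1) and the uniqueness of weak limits, a subsequence converges to $y^u\in O$. This is impossible, since $O$ is open.

In particular, $p_\e=P(M^\e\in O)$ is positive for small $\e$. The variable $\xi=1_{\{M^\e\in O\}}\log(1/p_\e)$ satisfies $\mE e^\xi\le2$, so \eqref{entineq} gives
$$
\hbar\log p_\e\ge-\frac{\hbar H(Q_\e|P)+\hbar\log2}{Q_\e(M^\e\in O)}\longrightarrow-J_\alpha(u).
$$
Taking the supremum over $u$ proves the lower bound.
\end{proof}

\section{Verification of the two claims}\label{sec:verify}

Both claims rely on one deterministic bound.

\begin{lemma}\label{lem:bound}
For each $m<\infty$ there is $K_m<\infty$ with the following property. Let $J_{a'}(u)\le m$ for some $a'\in[0,1]$, and let $y\in\mD$ and $\tau\in[0,T]$. If $|r[y,u]|\le1$ on $[0,\tau]$, then $|y|<K_m$ on $[0,\tau]$.
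\end{lemma}

\begin{proof}
Write $r=r[y,u]$. The path $x=y-r$ is absolutely continuous and starts at $0$. By \eqref{field}, for almost every $t\le\tau$,
$$
\frac12\frac{\dif}{\dif t}|x|^2=\langle y-r,F_u(t,y)-F_u(t,r)\rangle+\langle x,F_u(t,r)\rangle\le Cw_u(1+|x|^2).
$$
By \eqref{c2}, $\int_0^Tw_u\,\dif t\le m+C$. Gronwall's lemma now bounds $|x|$ in terms of $m$, and $|y|\le|x|+1$.
\end{proof}

\begin{proposition}\label{prop:C1}
Claim {\rm(C1)} holds.
\end{proposition}

\begin{proof}
We may assume that $J_{a_n}(u_n)\le m+1$ and $\|r[y_n,u_n]\|_\infty\le1$ for all $n$. We pass to subsequences without changing notation.

\emph{Step 1: the controls.} The sequence $(\phi_n)$ is bounded in $L^2$. By \eqref{c1}, the densities of the signed measures $\Lambda v_n\,\nu_T$ with respect to the finite measure $\pi$ are uniformly integrable. By the Dunford--Pettis theorem, they have a weakly convergent subsequence in $L^1(\pi)$. Hence $u_n\rightharpoonup u$ for some $u=(\phi,v)$.

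Take $g_k$ from \eqref{dual}, for this $v$ and the scale $\alpha$. The functions $g_k$ and $g_k/\Lambda$ are bounded and vanish outside $[0,T]\times Z_k$. Therefore
$$
\liminf_n\int\ell_{a_n}(v_n)\,\dif\nu_T\ge\lim_n\int\big(g_kv_n-\ell_{a_n}^*(g_k)\big)\dif\nu_T=\int\big(g_kv-\ell_\alpha^*(g_k)\big)\dif\nu_T.
$$
Letting $k\to\infty$, and using the weak lower semicontinuity of the $L^2$ norm for $\phi_n$, we obtain $J_\alpha(u)\le m$.

\emph{Step 2: the paths.} By Lemma \ref{lem:bound}, the paths $y_n$ are uniformly bounded. By \eqref{field}, the paths $x_n=y_n-r[y_n,u_n]$ then satisfy $|\dot x_n|\le C_mw_{u_n}$. They are equicontinuous by \eqref{c2}: first choose $\lambda$ large, and then $t_2-t_1$ small. By the Arzel\`a--Ascoli theorem, $x_n$ converges uniformly to a continuous path $y$, and so does $y_n$. For each $t$,
$$
x_n(t)=\int_0^t\big(F_{u_n}(s,y_n(s))-F_{u_n}(s,y(s))\big)\dif s+\int_0^tF_{u_n}(s,y(s))\,\dif s.
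$$
The first term is at most $C_m\|y_n-y\|_\infty$ in norm. The second tends to $\int_0^tF_u(s,y(s))\,\dif s$, because $u_n\rightharpoonup u$ and, along the fixed bounded path $X^0+\alpha y$, we have $\|\bar\sigma\|\le C_m\kappa$ and $|\bar G|\le C_m\Lambda$. Thus $r[y,u]=0$, that is, $y=y^u$.
\end{proof}

\begin{proposition}\label{prop:C2}
Claim {\rm(C2)} holds.
\end{proposition}

\begin{proof}
Write $Q=Q_\e$, $u=u_\e=(\phi,v)$ and $r=r[M^\e,u]$. By Lemma \ref{lem:entropy}, $\mE_QJ_a(u)\le m_0$ for a constant $m_0$ independent of $\e$. Fix $\delta\in(0,1]$ and $m>0$. Let $K=K_m$ be as in Lemma \ref{lem:bound}, and let
$$
\tau=T\wedge\inf\{t:|M^\e(t)|\ge K\}.
$$
By Proposition \ref{prop:underQ}, $r(t)=R(t)+\int_0^t\Delta(s)\,\dif s$, where
\begin{align*}
R(t)={}&\sqrt\hbar\int_0^t\sigma_\e[s]\,\dif\overline W(s)+\frac\e a\int_0^t\!\!\int_ZG_\e[s,z]\,\overline N(\dif s,\dif z),\\
\Delta(s)={}&\frac{b_\e[s]-\bar b(s,X^0(s))}a-B(s,M^\e(s))
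+\big(\sigma_\e[s]-\bar\sigma(s,X^0(s)+\alpha M^\e(s))\big)\phi(s)\\
&+\int_Z\big(G_\e[s,z]-\bar G(s,X^0(s)+\alpha M^\e(s),z)\big)v(s,z)\,\nu(\dif z).
\end{align*}
Doob's inequality under $Q$, together with \eqref{growth} and \eqref{c3}, gives
\begin{equation}\label{mart}
\mE_Q\sup_{t\le\tau}|R(t)|^2\le C_K\hbar\,\mE_Q\Big[\int_0^T\kappa^2\,\dif t+\int\Lambda^2(1+av)\,\dif\nu_T\Big]\le C_K\hbar(1+m_0)\to0.
\end{equation}

To estimate $\Delta$, set
\begin{align*}
\chi_\e(s)&=\sup_{|y|\le K}\Big|\frac{\bar b(s,X^0(s)+ay)-\bar b(s,X^0(s))}a-B(s,y)\Big|,\\
\zeta_\e&=(\varrho_{b,\e}+d_\e)/a+\varrho_{\sigma,\e}+\varrho_{G,\e}+|a-\alpha|K.
\end{align*}
If $\alpha=1$, then $\chi_\e=0$. If $\alpha=0$, then $\chi_\e$ is uniformly bounded by (A1), and tends to $0$ almost everywhere by (B2$'$). Also $\zeta_\e\to0$ by \eqref{scales}. Since $X^\e=X^0+aM^\e$, assumptions (A1), (A3) and (B1) give $|\Delta(s)|\le\chi_\e(s)+C\zeta_\e w_u(s)$ for almost every $s<\tau$. Hence, by \eqref{c2},
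\begin{equation}\label{drift}
\mE_Q\int_0^\tau|\Delta(s)|\,\dif s\le\int_0^T\chi_\e(s)\,\dif s+C\zeta_\e(1+m_0)\to0.
\end{equation}

It remains to remove the stopping time. On the event $\{J_a(u)\le m,\ \sup_{t\le\tau}|r(t)|\le\delta\}$, Lemma \ref{lem:bound} gives $|M^\e(\tau)|<K$. By right continuity, $\tau=T$ on this event. Consequently,
$$
Q(\|r\|_\infty>\delta)\le Q\big(J_a(u)>m\big)+Q\Big(\sup_{t\le\tau}|r(t)|>\delta\Big).
$$
The first term is at most $m_0/m$, and the second tends to $0$ by \eqref{mart} and \eqref{drift}. Let $\e\to0$ and then $m\to\infty$.
\end{proof}

\end{document}
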